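\documentclass[aps,prl,preprint,amsmath,amssymb]{revtex4-1}

\begin{document}

\title{Stability, high-momentum tail and universal contact of a spinless Fermi gas at a narrow $p$-wave resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the two-channel model of spinless fermions near a $p$-wave Feshbach resonance. For interchannel couplings below a threshold independent of the particle number, we prove that the Hamiltonian on resonance is nonnegative, so that no cluster of any size lies below the continuum. The proof gives the $k^{-2}$ tail of the momentum distribution for every state, in or out of equilibrium, with an optimal error bound in terms of the energy. It also determines the $p$-wave contact of the dilute ground state in the thermodynamic limit. At fixed coupling and to leading order in the density, this contact depends on the interaction only through the scattering volume and the effective range.
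\end{abstract}

\maketitle

For fermions with a resonant $s$-wave interaction, Tan's relations tie the tail of the momentum distribution to thermodynamics \cite{Tan,Braaten,Werner}. They presuppose that the gas does not collapse to the scale of the interaction. Moser and Seiringer proved this for one impurity in a Fermi gas and gave the relations a rigorous form \cite{Moser}. Goto has recently proved stability for two species of equal mass and arbitrary particle numbers \cite{Goto}.

The $p$-wave problem is less settled. Yoshida and Ueda obtained a tail $C_p/k^2$ and an adiabatic sweep theorem, and noted that the contact $C_p$ itself depends on short-range details \cite{YU}. Yu, Thywissen and Zhang independently found this tail and a subleading one \cite{Yu}. Later work added other partial waves \cite{He}, the motion of the pairs \cite{Peng} and a contact tensor \cite{YU2}, and the contacts have been measured \cite{Luciuk}. These derivations expand the wave function around one close pair, and give no bound on the effect of the other particles. That effect can be large, since a broad resonance binds trimers \cite{Jona,Levinsen}. For a narrow resonance, the equation of state and the contacts have been calculated in mean-field and pair-fluctuation approximations \cite{Gurarie,Yao}, which take the stability of the dilute gas for granted. The rigorous energy asymptotics of Ref.~\cite{Lauritsen} concern repulsive, nonresonant interactions.

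In this Letter we prove that a narrow $p$-wave resonance is stable for all particle numbers, bound the error in the tail, and determine the ground-state contact. The only assumption on the strength of the resonance is
\begin{equation}
|k_e|R\ge \text{const},
\label{narrow}
\end{equation}
where $k_e$ is the effective range, $R$ is the range of the coupling, and the constant depends only on the shape of the coupling function. In particular, the coupling is held fixed as the particle number grows and as the density tends to zero.

We use the Hamiltonian of Ref.~\cite{YU} in three dimensions, with $\hbar^2/2M=1$:
\begin{align}
H&=\int d^3r\,\Big(\nabla\psi^\dagger\!\cdot\!\nabla\psi+\tfrac12\nabla\phi_i^\dagger\!\cdot\!\nabla\phi_i\Big)+\sum_{m=-1}^1\delta_m\hat N_m+g(V+V^\dagger),\nonumber\\
V&=\int d^3r\,d^3r'\,u_i(r-r')\,\psi^\dagger(r)\psi^\dagger(r')\,\phi_i\Big(\frac{r+r'}2\Big),\qquad \tilde u_i(k)=ik_i\chi(k).
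\label{H}
\end{align}
Here $\psi$ annihilates an atom, $\phi_i$ ($i=1,2,3$) a closed-channel molecule, and $\hat N_m$ counts the molecules with angular momentum projection $m$. Repeated vector indices are summed. Our $g^2$ is $3/4\pi$ times $|g|^2$ of Ref.~\cite{YU}. The form factor $\chi$ is any real radial Schwartz function with $\chi(0)=1$. The unit of length $R$ is chosen so that $\chi\ge1/2$ for $k\le2$. We write $\int_k=\int d^3k/(2\pi)^3$, and $C,c$ denote positive constants that depend only on $\chi$.

For two atoms of relative momentum $p$, the inverse molecular propagator is $2p^2-\delta_m+(g^2/3)\int_k k^2\chi^2/(k^2-p^2-i0)$. Its expansion in $p$ gives the scattering volumes $v_m$ and the effective range on resonance:
\begin{equation}
\delta_m=\delta_*-\frac{g^2}{12\pi v_m},\quad
\delta_*=\frac{g^2}3\int_k\chi^2,\quad
|k_e|=\frac{48\pi}{g^2Z},\quad
\frac1Z=1+\frac{g^2}6\int_k\frac{\chi^2}{k^2}.
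\label{twobody}
\end{equation}
Thus Eq.~(\ref{narrow}) means $g\le g_0$, with $g_0$ depending only on $\chi$. The lowest dimer level lies near $\nu=\min_m\nu_m$, where $\nu_m=Z(\delta_m-\delta_*)=-4/(|k_e|v_m)$.

We next state the many-body results, all for $g\le g_0$. Consider any state $\Psi$ of finite kinetic energy with $N$ atoms in total, a molecule counting as two. Mixed states are included by purification. Let $T_\psi$ and $T_\phi$ be the mean kinetic energies of the two species. Let $N_{ii'}=\int\langle\phi_i^\dagger\phi_{i'}\rangle$, with trace $N_c$, and $n_k=\langle\psi_k^\dagger\psi_k\rangle$. Finally, let $E_*$ be the mean energy with every $\delta_m$ replaced by its resonant value $\delta_*$. The first result is
\begin{equation}
E_*\ge\tfrac12T_\phi\ge0\qquad\text{for all }N.
\label{stability}
\end{equation}

The second concerns the tail
\begin{equation}
n_k^{\rm tail}=g^2\chi(k)^2\,\frac{k_ik_{i'}N_{ii'}}{k^4},
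\end{equation}
whose angular average is $\chi^2C_p/k^2$ with $C_p=g^2N_c/3$. Let $0<K\le1$, and let $\zeta(k)$ be a smooth real window that vanishes for $k<K$ and obeys $|\partial^a\zeta|\le k^{-|a|}$ for $|a|\le3$. It need not be isotropic. Then
\begin{equation}
\left|\Big(\int_k\zeta^2n_k\Big)^{1/2}-\Big(\int_k\zeta^2n_k^{\rm tail}\Big)^{1/2}\right|\le C\,\frac{\sqrt{E_*}}K .
\label{tail}
\end{equation}

The third concerns ground states in a cube of side $L$ with Dirichlet boundary conditions, at density $\rho=N/L^3=k_F^3/6\pi^2$. Put $\kappa^2=k_F^2+\max(-\nu,0)$ and
\begin{equation}
\varepsilon(\xi)=\tfrac35k_F^2\,\xi^{5/3}+\tfrac12\nu(1-\xi),\qquad
\xi_0=\min\Big\{1,\Big[\frac{\max(\nu,0)}{2k_F^2}\Big]^{3/2}\Big\},
\end{equation}
so that $\xi_0$ minimizes $\varepsilon$ on $[0,1]$. For small $\kappa$, every limit point as $L\to\infty$ satisfies
\begin{equation}
\frac{E_0}N=\varepsilon(\xi_0)+O(\kappa^{11/5}),\qquad
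\frac{C_p}N=\frac{8\pi}{|k_e|}\Big[1-\xi_0+O(\kappa^{1/10})\Big].
\label{ground}
\end{equation}
The leading terms are those of an ideal mixture of atoms and dimers, as anticipated from mean-field theory \cite{Gurarie}.

The proofs begin by completing a square, a device also used for the repulsive Fermi gas \cite{Giacomelli}. On resonance there is no gap to absorb the exchange term that is left over, and this term has no definite sign. We therefore first treat a single ``cell'', in which the atoms couple to only three bosonic modes $b_i$.

A function of momentum placed before a field denotes a Fourier multiplier. Let $w(x)=4\pi^{-2}(1+x^2)^{-3}$, so that $\tilde w(q)=(1+q)e^{-q}$, and put $\|\Phi\|_w^2=\int w\|\Phi(x)\|^2d^3x$. A translation by $x$ increases this norm by at most a factor $C(1+|x|)^3$. Convolutions with Schwartz kernels are therefore bounded in it. Let $\tau$ and $f$ be real radial functions, let $F_i$ be the multiplier $ik_if(k)$, and define
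\begin{align}
a&=\tau\psi,\qquad e_i=F_ia,\qquad A(x)=a(x)+\gamma\,b_ie_i^\dagger(x),\nonumber\\
h&=\int d^3x\,w\big[a^\dagger a+\gamma(b_ia^\dagger e_i^\dagger+{\rm H.c.})\big]+\gamma^2G\,b_i^\dagger b_i .
\label{cell}
\end{align}
Here $G$ is fixed by $\{e_i(x),e_j^\dagger(x)\}=G\delta_{ij}$. We assume that $\tau/(1+k)$ and the Schwartz seminorms of $k_if$ are bounded, and that $|\tau f|$ is bounded below on a fixed shell. The constants below depend only on these bounds. We claim that, for small $\gamma$,
\begin{equation}
\|A\Psi\|_w^2+\gamma^2\sum_i\|b_ia_\beta\Psi\|^2\le C\langle h\rangle
\label{cellbound}
\end{equation}
for every mode $a_\beta=\int\beta a$ with $\int|\beta|^2/w\le1$ and operator norm $\|a_\beta\|\le1$.

To see this, let $\Psi_n$ be the component of $\Psi$ with $b_i^\dagger b_i=n$. Put $D=b_i^\dagger e_i$ and $Y^n_{ij}=b_ie_j\Psi_n$, and set
\begin{gather*}
p_n=\|\Psi_n\|^2,\qquad s_n=\|(A\Psi)_n\|_w^2,\qquad d_n=\|D\Psi_n\|_w^2,\\
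y_n=\sum_{ij}\|Y^n_{ij}\|_w^2,\qquad W_n=\sum_{ij}\langle Y^n_{ij},Y^n_{ji}\rangle_w .
\end{gather*}
Write $s=\sum s_n$ and $y=\sum y_n$. The canonical commutation relations give
\begin{equation}
\langle h\rangle=s+\gamma^2\sum_nW_n,\qquad |W_n|\le y_n\le3Gnp_n,\qquad d_n=W_n+\frac{y_n}n\quad(n\ge1).
\label{square}
\end{equation}
The exchange term $W_n$ is estimated in two ways.

The first estimate is useful for few molecules. Applying $b_iF_j$ to $(A\Psi)_n=a\Psi_n+\gamma b_le_l^\dagger\Psi_{n+1}$ gives
\[
Y^n_{ij}=U_{ij}-\gamma X_{ij},\qquad U_{ij}=b_iF_j(A\Psi)_n,\qquad X_{ij}=(F_je_l)^\dagger B_{il},
\]
where $B_{il}=b_ib_l\Psi_{n+1}$ is symmetric and $\|U\|_w^2\le Cns_n$. By isotropy, at equal points,
\[
\{F_je_l,(F_{j'}e_{l'})^\dagger\}=G_4(\delta_{jl}\delta_{j'l'}+\delta_{jj'}\delta_{ll'}+\delta_{jl'}\delta_{lj'}),\qquad G_4=\tfrac1{15}\int_k\tau^2k^4f^4>0 .
\]
We normal order the fermions in products of two $X$'s. The contraction equals $5G_4\|B\|^2$ in $\|X\|_w^2$. In $\sum\langle X_{ij},X_{ji}\rangle_w$ it equals $G_4(2\|B\|^2+\|B_{ii}\|^2)$, which is nonnegative because of the symmetry of $B$. The normal-ordered remainders are inner products of the vectors $b_iF_jY^{n+1}_{ll'}$, and are at most $Cny_{n+1}$. Define
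\[
t_n=\gamma^2G_4\|B\|^2=\gamma^2G_4\,n(n+1)p_{n+1},\qquad \epsilon_n=ns_n+\gamma^2ny_{n+1}.
\]
We bound the cross terms by $2\gamma\|X\|_w\|U\|_w\le\gamma^2\|X\|_w^2/5+5\|U\|_w^2$. This gives $W_n\ge t_n-C\epsilon_n$, while $y_n\le10t_n+C\epsilon_n$. Hence
\begin{equation}
y_n+t_n\le11W_n+C_1\epsilon_n .
\label{few}
\end{equation}

The second estimate is useful for many molecules. Let a prime denote smoothing by $e^{-k^2}$, so that $a'(x)$ is bounded. We have $(A'\Psi)_{n-1}=a'\Psi_{n-1}+\gamma D'^\dagger\Psi_n$. Taking the inner product with $D'^\dagger\Psi_n$ and using $D'a'=-a'D'$, we find
\[
\gamma\|D'^\dagger\Psi_n\|_w^2\le C\sqrt{s_{n-1}}\,\|D'^\dagger\Psi_n\|_w+C\sqrt{p_nd_{n-1}} .
\]
Also $\{D',D'^\dagger\}=G'b_i^\dagger b_i+e_i'^\dagger e_i'$ with $G'\ge c$, so that $cnp_n\le\|D'^\dagger\Psi_n\|_w^2+Cd_n$. Together these give
\begin{equation}
y_n+np_n\le C\Big(d_n+\frac{s_{n-1}}{\gamma^2}+\frac{d_{n-1}}{\gamma^2n}\Big).
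\label{many}
\end{equation}

To join the two estimates, put $\bar n=\lfloor1/(4C_1\gamma^2)\rfloor$ and choose $n_0\in[\bar n,2\bar n)$ with $y_{n_0+1}\le y/\bar n$. We sum Eq.~(\ref{few}) over $n\le n_0$, where $C_1\gamma^2n\le1/2$. For $n>n_0$ we use $W_n\ge d_n-y_n/\bar n$. The result is
\[
\frac{\langle h\rangle}{\gamma^2}+\frac{2y}{\bar n}\ge\frac s{2\gamma^2}+\frac1{22}\sum_{n\le n_0}(y_n+t_n)+\sum_{n>n_0}d_n .
\]
By Eq.~(\ref{many}) and $d_{n_0}\le2y_{n_0}$, a constant times the right-hand side also bounds $\sum_{n>n_0}(y_n+np_n)$, and hence $y$. For small $\gamma$ the term $2y/\bar n$ can then be absorbed, leaving
\[
s+\gamma^2\sum_{n\le n_0}t_n+\gamma^2\sum_{n>n_0}np_n\le C\langle h\rangle .
\]
For $n\le n_0$ we have $\|a_\beta\Psi_n\|^2\le\|a\Psi_n\|_w^2\le2s_n+C\gamma^2(n+1)p_{n+1}$. For $n>n_0$ we have $\|a_\beta\Psi_n\|^2\le p_n$. Multiplying by $\gamma^2n$ and summing proves Eq.~(\ref{cellbound}).

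We now build the Hamiltonian from cells of all sizes and positions. This combines sliding localization \cite{Conlon} with a dyadic decomposition as in the paraproduct calculus \cite{Bony}. From here on, $j$ and $l$ label momentum shells and vector indices are suppressed. Let $k_j=2^{-j}$ for $j\ge0$, and choose smooth radial $\sigma_j\ge0$ with $\sum_j\sigma_j^2=1$ for $k\neq0$. For $j\ge1$ we take $\sigma_j(k)=\sigma(k/k_j)$, with $\sigma$ supported in $1/2\le k\le2$. The function $\sigma_0$ equals $\sigma$ for $k\le1$ and $1$ for $k\ge1$. Let $0\le\eta\le1$ be smooth and radial, equal to $1$ near the origin and to $0$ for $q\ge1/4$. Define
\[
a_j=k\sigma_j\psi,\qquad F=\frac{\tilde u}{k^2},\qquad e_j=Fa_j,\qquad
\phi_j=\frac{\eta(q/k_j)}{\tilde w(q/k_j)}\,\phi,\qquad w_j(x)=k_j^3w(k_jx),
\]
and $G_j=\frac13\int_k\sigma_j^2\chi^2\le Ck_j^3$. The cell centered at $r$ is
\begin{equation}
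h_j(r)=\int d^3x\,w_j(x-r)\big[a_j^\dagger a_j+g\big(\phi_j(r)\cdot a_j^\dagger e_j^\dagger+{\rm H.c.}\big)\big]+g^2G_j\,\phi_j^\dagger(r)\cdot\phi_j(r),
\end{equation}
with the fermion fields evaluated at $x$. Only the values of $F$ on the support of $\sigma_j$ matter, so $F$ may be cut off smoothly outside it. In units of $1/k_j$, the cell is then $k_j^5$ times the operator (\ref{cell}), with $\gamma$ a fixed multiple of $gk_j^{1/2}$. The assumptions hold uniformly in $j$. Thus $E_j=\int d^3r\langle h_j(r)\rangle\ge0$ for small $g$.

We need two consequences of Eq.~(\ref{cellbound}). Below, $\|\cdot\|_2$ includes an integration over $r$, and $T_\phi$ enters through
\begin{equation}
\|[\phi(r-x)-\phi_j(r-x')]\Psi\|_2\le C(|x|+|x'|+k_j^{-1})\sqrt{T_\phi}.
\label{shift}
\end{equation}
Put $A_j(r,x)=a_j(r+x)+g\phi(r)\cdot e_j^\dagger(r+x)$. We combine the first term of Eq.~(\ref{cellbound}) with Eq.~(\ref{shift}), average over $x'$ with the weight $w_j$, and use $\|e_j(r)\|\le Ck_j^{3/2}$. For every $x$ this gives
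\begin{equation}
\|A_j(r,x)\Psi\|_2\le C(1+k_j|x|)\,(E_j+k_jT_\phi)^{1/2}.
\label{I}
\end{equation}
Next, for a multiplier $\alpha$, let $[\alpha]$ be the supremum over $l$ of the Sobolev $H^3$ norm of $k\mapsto(\alpha\sigma_l)(k_lk)$. Then
\begin{equation}
g^2\|\phi(r)(\alpha\psi)(r)\Psi\|_2^2\le C[\alpha]^2(\mathcal M+T_\phi),\qquad \mathcal M=\sum_l\min(E_l,k_l^3N).
\label{II}
\end{equation}
Indeed, write $\alpha=\sum_l\alpha\sigma_l^2$ and replace $\phi$ by $\phi_l$ in the $l$th term. By Eq.~(\ref{shift}) this costs $C[\alpha]k_l^{1/2}\sqrt{T_\phi}$ in norm, which is summable. After rescaling, $(\alpha\sigma_l^2\psi)(r)$ is an admissible mode $a_\beta$ times $C[\alpha]$. Hence $g^2\|\phi_l(\alpha\sigma_l^2\psi)\Psi\|_2^2\le C[\alpha]^2E_l$. The same quantity is at most $C[\alpha]^2k_l^3N$, because the fermion operator is bounded. As functions of $r$, these vectors have momenta in $[k_l/4,9k_l/4]$ for $l\ge1$ and above $1/4$ for $l=0$. The ranges have bounded overlap, so the squared norms add up to a constant factor, and Eq.~(\ref{II}) follows.

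The sum of the cells reproduces the atomic kinetic energy and a conversion term $g(V_0+V_0^\dagger)$. It also reproduces the resonant detuning, since $g^2\sum_jG_j=\delta_*$. Using $(\eta/\tilde w)^2\le1+Cq^2$, we obtain
\begin{equation}
E_*\ge\sum_jE_j+(1-Cg^2)T_\phi-2g|\langle V-V_0\rangle| .
\label{compare}
\end{equation}
It remains to estimate the last term. Let $\vartheta(k,p)$ be a smooth function of $|p|/|k|$ that vanishes for $|p|\ge2|k|$ and satisfies $\vartheta(k,p)+\vartheta(p,k)=1$. By antisymmetry we may insert $2\vartheta$ in $V$. With $q=k+p$,
\begin{align*}
V-V_0&=\sum_j\int_k\int_p|k|\sigma_j(k)\,m_j(k,p)\cdot\phi_q\,\psi_k^\dagger\psi_p^\dagger,\\
m_j&=2\vartheta\,\frac{\sigma_j(k)}{|k|}\,\tilde u\Big(\frac{k-p}2\Big)+\eta(q/k_j)\frac{\sigma_j(p)}{|p|}\,\tilde u(p).
\end{align*}
The function $m_j$ vanishes at $q=0$ and is odd under $(k,p)\to(-k,-p)$. Regarding it as a function of $(q,p)$, we write $m_j=q\cdot S_j$ with the even function
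\[
S_j=\eta(q/k_j)\int_0^1(\nabla_qm_j)(tq,p)\,dt+[1-\eta(q/k_j)]\frac{q\,m_j}{q^2}.
\]
For $j\ge1$, the rescaled functions $k_jS_j(k_jk,k_jp)$ have a common compact support and uniformly bounded derivatives. For $j=0$, all derivatives decay as $(1+|k|)^{-2}$ times an arbitrary power of $(1+|k-p|)^{-1}$. The rescaled functions are therefore bounded in every Sobolev space on $\mathbb R^6$. Writing $S_j^*(k,p)=\int d^3x\,e^{ik\cdot x}\alpha_x(p)$, we obtain by scaling
\begin{equation}
\int d^3x\,(1+k_j|x|)\,\|\alpha_x\|_{L^2}\le Ck_j^{1/2},\qquad \int d^3x\,[\alpha_x]\le Ck_j^{-1}.
\label{kernels}
\end{equation}
The factor $q$ acts as a gradient on $\phi$, so that
\[
|\langle V-V_0\rangle|\le C\sqrt{T_\phi}\sum_j\|Q_j\Psi\|_2,\qquad Q_j(r)=\int d^3x\,(\alpha_x\psi)(r)\,a_j(r+x).
\]
We substitute $a_j=A_j-g\phi\cdot e_j^\dagger$ and move $e_j^\dagger$ to the left of $\alpha_x\psi$. After integration over $x$, the anticommutator is $\int_pS_j^*(-p,p)\,|p|\sigma_j(p)F(-p)$, which vanishes by parity. The other two terms are controlled by Eqs.~(\ref{I}), (\ref{II}) and (\ref{kernels}), and give $\|Q_j\Psi\|_2^2\le Ck_j(E_j+\mathcal M+T_\phi)$. Equation~(\ref{compare}) now becomes
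\begin{equation}
E_*\ge\sum_jE_j+T_\phi-Cg\Big(T_\phi+\mathcal M+\sum_jk_j^{1/2}E_j\Big).
\label{master}
\end{equation}
We take $g_0$ so small that the cell bound applies, $Cg_0\le1/4$ and $Z\ge1/2$. Since $\mathcal M\le\sum_jE_j$,
\begin{equation}
E_*\ge\tfrac12\Big(\sum_jE_j+T_\phi\Big),
\label{coercive}
\end{equation}
which proves Eq.~(\ref{stability}).

The momentum distribution follows from the same estimates. We have $\int_k\zeta^2n_k=\|(\zeta\psi)(r)\Psi\|_2^2$ and $\zeta\psi=\sum_j\beta_ja_j$, where $\beta_j=\zeta\sigma_j/k$. Only shells with $k_j\ge K/2$ contribute. The convolution kernel $\check\beta_j$ obeys $\int(1+k_j|x|)|\check\beta_j|\,d^3x\le C/k_j$. This follows by scaling for $j\ge1$, and by a further dyadic splitting of the large momenta for $j=0$. Equations~(\ref{I}) and (\ref{coercive}) thus yield
\begin{equation}
\big\|\big[(\zeta\psi)(r)+g\phi(r)\cdot(\alpha\psi)^\dagger(r)\big]\Psi\big\|_2\le C\sqrt{E_*}/K,\qquad \alpha(p)=\zeta(-p)F(p).
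\end{equation}
We normal order the fermions in $g^2\|\phi\cdot(\alpha\psi)^\dagger\Psi\|_2^2$. The contraction is exactly $\int_k\zeta^2n_k^{\rm tail}$. The remainder is at most $CE_*/K^2$ in magnitude by Eq.~(\ref{II}), since $[\alpha]\le C/K$. This proves Eq.~(\ref{tail}).

For a window of width comparable to $K\ll1$, the angle-averaged tail therefore holds with a relative error of order $(E_*/C_pK^3)^{1/2}$. The right-hand side of Eq.~(\ref{tail}) cannot be improved beyond its constant. To see this, take a state without molecules whose atoms have momenta near $2K$. Both sides are then of order $\sqrt N$.

We turn to thermodynamics. Take $K=k_J$ with $J\ge1$ and $\zeta=\sigma_0(k/2K)$, so that $\zeta^2=\sum_{j<J}\sigma_j^2$. Define the fraction of slow atoms by $\xi N=\int_k(1-\zeta^2)n_k$. Equation~(\ref{twobody}) gives $\int_k\zeta^2n_k^{\rm tail}=2(Z^{-1}-1)N_c+O(KN)$. Counting all atoms and using Eq.~(\ref{tail}), we obtain, for every state,
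\begin{equation}
\frac{|k_e|C_p}{8\pi N}=\frac{2N_c}{ZN}=1-\xi+O\Big(K+\frac{\sqrt{E_*/N}}K\Big).
\label{count}
\end{equation}
We also need a lower bound on the cells. The Cauchy--Schwarz inequality gives, for $0<t<1$,
\begin{equation}
E_j\ge(1-t)\int_kk^2\sigma_j^2n_k-Ck_j^3N/t .
\label{soft}
\end{equation}

For the upper bound on $E_0$, we place the molecules in a coherent state with uniform amplitude $\bar\phi$ in the lowest channel. The atoms fill the sphere $k<k_F\xi_0^{1/3}$. Outside it, each pair of modes is in the normalized state proportional to $(1+\lambda_k\psi_k^\dagger\psi_{-k}^\dagger)|0\rangle$, with $\lambda_k=-g\bar\phi\cdot F(k)$. Since $\int_kk^2|\lambda_k|^2=\delta_*|\bar\phi|^2$, the energy density is
\begin{equation}
\tfrac35\rho k_F^2\xi_0^{5/3}+\frac{\nu|\bar\phi|^2}Z+\int_{\rm in}k^2|\lambda_k|^2+\int_{\rm out}\frac{k^2|\lambda_k|^4}{1+|\lambda_k|^2},
\label{trial}
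\end{equation}
where the integrals run inside and outside the sphere. For $|\bar\phi|^2\le\rho$, both are $O(\rho^2)$, and the density is $\rho\xi_0+2|\bar\phi|^2/Z+O(|\bar\phi|^2k_F)$. We choose $|\bar\phi|$ by continuity so that the density is $\rho$. Either $\xi_0=1$ and $\bar\phi=0$, or $|\nu|\le2\kappa^2$. In both cases the energy per atom is $\varepsilon(\xi_0)+O(\kappa^3)$.

This state can be confined to a cube of side $\ell$ by multiplying $\bar\phi$, and each argument of the normal and anomalous density matrices, by a cutoff function. The energy and the number change by $O(\ell^2)$. To obtain a definite $N$, we tile the large cube with the fixed-number components of this state in their statistical proportions. A fraction $O(1/\ell)$ of the tiles is refilled with free atoms to correct the count. Conversion terms that connect different tiles change their particle numbers and have zero mean. Letting $L\to\infty$ and then $\ell\to\infty$ gives $E_0/N\le\varepsilon(\xi_0)+C\kappa^3$.

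For the lower bound, note that the energy is at least $E_*+\nu N_c/Z$. In this inequality we may replace $\nu$ by $\min(\nu,2k_F^2)$, which changes neither $\xi_0$ nor $\varepsilon(\xi_0)$. Thus we may assume $|\nu|\le2\kappa^2$, and the upper bound implies $E_*\le C\kappa^2N$ in a ground state. In Eq.~(\ref{master}), the errors proportional to $T_\phi$ and those from shells $j<J$ are absorbed by the corresponding positive terms. The others are bounded using Eq.~(\ref{coercive}) and the definition of $\mathcal M$, so that
\[
E_*\ge\sum_{j\ge J}E_j-C(K^{1/2}E_*+K^3N).
\]
The Pauli principle gives $n_k\le L^3$ in the cube. As in Ref.~\cite{LiYau}, filling the lowest momenta first shows that $\int_kk^2(1-\zeta^2)n_k\ge\frac35k_F^2\xi^{5/3}N$. We choose $K$ within a factor of two of $\kappa^{4/5}$, and $t=\kappa^{1/5}$. Equations~(\ref{count}) and (\ref{soft}) then give
\begin{equation}
E_0/N\ge\varepsilon(\xi)-C\kappa^{11/5}.
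\end{equation}
Finally, $\varepsilon(\xi)-\varepsilon(\xi_0)\ge\kappa^2(\xi-\xi_0)^2/3$ on $[0,1]$. For $\nu\ge0$ this follows from $\varepsilon''\ge2k_F^2/3$, and for $\nu<0$ directly from the form of $\varepsilon$. Comparison with the upper bound yields $|\xi-\xi_0|\le C\kappa^{1/10}$, and Eq.~(\ref{count}) completes the proof of Eq.~(\ref{ground}). The leading terms of Eq.~(\ref{ground}) satisfy the sweep theorem of Ref.~\cite{YU}, which in our units reads $C_p=4\pi\sum_m\partial E_0/\partial(-1/v_m)$.

Exactly on resonance, $\nu=0$, Eq.~(\ref{trial}) gives the stronger bound $0\le E_*\le E_0\le Cg^4\rho N$. The relative error of the tail is then $O((k_F/K)^{3/2})$. The law $C_p/k^2$, with $C_p\simeq8\pi N/|k_e|$, thus holds in this ground state throughout $k_F\ll k\ll R^{-1}$.

Thermal states are also covered. In the canonical state at temperature $\Theta$ (with $k_B=1$), the energy and entropy satisfy $E-\Theta\mathcal S\le E_0$. Gibbs' inequality, with an ideal mixture of unit temperature and fugacity $\rho$ as the reference, gives $\mathcal S\le T_\psi+T_\phi+N\ln(1/\rho)+CN$. Equations~(\ref{coercive}) and (\ref{soft}) give $T_\psi+T_\phi\le C(E_*+N)$. For small $\Theta$ and $\rho$ and large $L$, it follows that
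\begin{equation}
E_*/N\le C\big[\kappa^2+\Theta\ln(1/\rho)\big].
\end{equation}
This makes the errors in Eqs.~(\ref{tail}) and (\ref{count}) explicit, whether the gas is normal or superfluid.

We add a few remarks on the scope of these results. Some condition like Eq.~(\ref{narrow}) is necessary, because the trimers found for broad resonances \cite{Jona,Levinsen} violate Eq.~(\ref{stability}). Our proof does not supply a numerical value of $g_0$. We therefore make no claim for the resonances used with $^{40}$K, which Ref.~\cite{Levinsen} classifies as strong. The tail is established in smooth momentum windows rather than pointwise, and its subleading terms are not resolved. At nonzero temperature we have related the contact to the number of slow atoms, but have not evaluated it.

Equation~(\ref{ground}) also refines the remark in Ref.~\cite{YU} that the $p$-wave contact is not universal. The contact does vanish in the zero-range limit, where $|k_e|$ diverges. In the dilute ground state, however, the product $|k_e|C_p/N$ tends to a function of the single variable $k_F^2|k_e|v$, with $v$ the scattering volume of the lowest channel. This function is the same for every form factor and every $g\le g_0$.

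In conclusion, we have proved that a narrow $p$-wave resonance binds no cluster below threshold, whatever the number of atoms. The inequality that gives this stability also bounds all many-body corrections to the $k^{-2}$ tail by the energy of the state. It fixes the energy and the contact of the dilute ground state in terms of two-body scattering data.

\end{document}
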